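\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title[Scattering for NLS with point interactions]{The sharp scattering threshold for defocusing nonlinear Schr\"odinger equations with point interactions in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

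\begin{document}

\begin{abstract}
We study the large time behavior of solutions to
$$i\partial_tu=-\Delta_\alpha u+|u|^{p-1}u,\qquad t\in\R,\ x\in\R^3,$$
where $-\Delta_\alpha$ is the Laplacian with a point interaction and $1<p<2$, which is the whole range in which the energy is finite on the form domain. We prove that all solutions of finite energy and finite variance scatter if and only if
$$\alpha\ge0\qquad\text{and}\qquad p>\tfrac53 .$$
No smallness or symmetry is assumed, and the convergence holds in the energy norm. For $\alpha\ge0$ and every $1<p<2$, these solutions decay in $L^{p+1}$ exactly at the free rate. The main tool is a pseudoconformal inequality whose multiplier is built from the zero energy solution of $-\Delta_\alpha$. For any finite number of point interactions of arbitrary strengths, we also show that a given nonzero free wave of finite energy is the asymptote of some solution precisely when $p>\frac53$.
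\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}

We consider the defocusing equation
\begin{equation}\label{nls}
i\partial_tu=Hu+|u|^{p-1}u,\qquad t\in\R,\ x\in\R^3,
\end{equation}
where $H$ is the Laplacian with point interactions of parameters $\alpha_1,\dots,\alpha_N\in\R$ at distinct points $y_1,\dots,y_N$. Put $G_\lambda(x)=e^{-\lambda|x|}/(4\pi|x|)$. The self-adjoint operator $H$ is determined by Krein's formula (see \cite{AGHH}): for large $\lambda>0$,
\begin{equation}\label{krein}
(H+\lambda^2)^{-1}=(-\Delta+\lambda^2)^{-1}+\sum_{j,k=1}^N\big(\Gamma(\lambda)^{-1}\big)_{jk}\langle\,\cdot\,,G_\lambda(\cdot-y_k)\rangle\,G_\lambda(\cdot-y_j),
\end{equation}
with $\Gamma_{jj}=\alpha_j+\lambda/4\pi$ and $\Gamma_{jk}=-G_\lambda(y_j-y_k)$ for $j\ne k$. Its quadratic form $Q$ is bounded below, coincides with $\|\nabla f\|_2^2$ on $H^1(\R^3)$, and has the domain (see \cite{Te})
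$$\V=H^1(\R^3)\dotplus\operatorname{span}\{G_1(\cdot-y_j):1\le j\le N\}.$$
Because of the singularities at the centers, $\V\subset L^s$ only for $2\le s<3$. Hence the energy
$$E(u)=\tfrac12Q(u)+U(u),\qquad U(u)=\tfrac1{p+1}\|u\|_{p+1}^{p+1},$$
is finite on $\V$ only for $p<2$. We always assume $1<p<2$ in \eqref{nls}.

For $H=-\Delta$ on $\R^d$, the threshold for scattering is $p=1+2/d$. Strauss \cite{St} and Barab \cite{Ba} showed that nontrivial solutions are not asymptotically free at or below this power. Above it, Tsutsumi and Yajima \cite{TY} used the pseudoconformal law of Ginibre and Velo \cite{GV} to prove $L^2$ scattering for large data of finite energy and variance. The convergence was upgraded to $H^1$ by Burq, Georgiev, Tzvetkov and Visciglia \cite{BGTV}. Nakanishi \cite{Na} constructed solutions with prescribed free asymptotes for short range, mass subcritical powers when $d\ge3$.

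For point interactions in dimensions two and three, the nonlinear theory is recent. The Cauchy problem was studied by Cacciapuoti, Finco and Noja \cite{CFN1}. Standing waves were investigated in \cite{ABCT,FGI} for the focusing sign and in \cite{FOR,IR} for the defocusing sign. The work closest to ours is \cite{CFN2}. There, by adapting an argument of Murphy and Nakanishi \cite{MN}, Cacciapuoti, Finco and Noja proved that scattering \emph{fails} for low powers, namely for $p<\frac43$ when $d=3$ and for $p<2$ when $d=2$.

Positive results meet a basic obstacle. The linear flow satisfies
\begin{equation}\label{disp}
\|e^{-itH}P_{ac}(H)\|_{L^{s'}\to L^s}\lesssim|t|^{-3(\frac12-\frac1s)},\qquad 2\le s<3,
\end{equation}
by the work of Dell'Antonio, Michelangeli, Scandone and Yajima \cite{DMSY}, and the singularities at the centers rule out $s\ge3$. The available decay is thus always slower than $|t|^{-1/2}$. Moreover, the entire range $p<2$ lies below the Strauss exponent, which equals $2$ in three dimensions.

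\textbf{Aim.} We ask whether large solutions of \eqref{nls} scatter for any power at all, and if so, where the threshold lies. For one center and data of finite variance, we answer this for every $\alpha\in\R$ and every $1<p<2$.

By a \emph{solution} of \eqref{nls} we mean a bounded, weakly continuous map $u:\R\to\V$ which satisfies the equation in the dual space $\V^*$. Solutions exist for all data in $\V$ and conserve the $L^2$ norm, see Lemma \ref{lem-cauchy}.

\subsection{One point interaction}

Let $N=1$, $y_1=0$ and $\alpha_1=\alpha$. We write $H=-\Delta_\alpha$ and $Q=Q_\alpha$. If $f=h+qG_1$ with $h\in H^1$, the number $q=q[f]$ is called the charge of $f$. For $\alpha\ge0$ the operator $-\Delta_\alpha$ is nonnegative and purely absolutely continuous, and for $\alpha=0$ it has a zero energy resonance. For $\alpha<0$ it has one negative eigenvalue. Set
$$\Sigma=\{f\in\V:|x|f\in L^2\}.$$

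Our main result is the following.

\begin{theorem}\label{thm-main}
Let $H=-\Delta_\alpha$ with $\alpha\ge0$, let $1<p<2$, and let $u$ be the unique solution of \eqref{nls} with $u(0)=u_0\in\Sigma\setminus\{0\}$.

\noindent\emph{(i) (Decay)} There is $C=C(\alpha,p,u_0)$ such that for $t\ge1$ and $2\le s\le p+1$,
\begin{equation}\label{decay}
C^{-1}t^{-3(\frac12-\frac1s)}\le\|u(t)\|_s\le Ct^{-3(\frac12-\frac1s)},\qquad
\alpha\,|q[u(t)]|^2\le Ct^{-\frac32(p-1)}.
\end{equation}

\noindent\emph{(ii) (Asymptotic completeness)} If $p>\frac53$, there is $u_+\in H^1(\R^3)$ such that
\begin{equation}\label{scat}
\lim_{t\to+\infty}\|u(t)-e^{it\Delta}u_+\|_{\V}=0 .
\end{equation}
It satisfies $\|u_+\|_2=\|u_0\|_2$ and $\|\nabla u_+\|_2^2=2E(u_0)$. Moreover, for $t\ge1$,
\begin{equation}\label{rate}
\Big\|u(t,x)-(2it)^{-\frac32}e^{\frac{i|x|^2}{4t}}\,\widehat{u_+}\Big(\frac x{2t}\Big)\Big\|_{L^2_x}\le Ct^{-\frac{3p-5}4}.
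\end{equation}
\end{theorem}

Some comments on Theorem \ref{thm-main} are in order.

We know of no earlier large data decay or scattering theorem for \eqref{nls}. The resonant case $\alpha=0$ is included. Negative times are covered by the symmetry $u(t)\mapsto\overline{u(-t)}$. In \eqref{scat} one may replace the free wave by a solution of $i\partial_tz=Hz$, see Remark \ref{rem-linear}.

Let us describe the proof. The form splits as $Q_\alpha=Q_0+\alpha|q|^2$. Under dilations the first part scales like the Laplacian, but the second scales like a Coulomb potential. As a result, the derivative of the usual pseudoconformal energy contains the extra term $4t\alpha|q|^2$, which has the wrong sign. Gronwall's inequality then gives at best $U(u(t))\lesssim t^{-1}$, which is the decay belonging to the long range power $p=\frac53$.

We remove this term by changing the multiplier. For $\alpha>0$, put $\ell=(4\pi\alpha)^{-1}$ and replace the vector field $x$ by
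\begin{equation}\label{X}
X(x)=\Big(|x|+\ell-\frac{\ell^3}{(|x|+\ell)^2}\Big)\frac x{|x|}.
\end{equation}
If $\varphi=|x|^{-1}+4\pi\alpha$ is the zero energy solution, then $\dv(\varphi^2X)=3\varphi^2$. Therefore the virial identity for $X$ has no term supported at the center and no zero order quadratic term. In addition, the Jacobian matrix of $X$ is at least the identity. The pseudoconformal law then becomes an inequality with exactly the constants of the free equation (Proposition \ref{prop-pc}). This gives (i). For (ii) we follow the scheme of \cite{TY}. When $\alpha>0$ the coupling constant diverges in self-similar variables, so we test the equation only against functions of zero charge. The passage to the energy norm rests, as in \cite{BGTV}, on identifying the limit of $\|xu(t)\|_2/t$.

\subsection{Finitely many point interactions and sharpness}

The next two results need no sign condition and allow any number of centers.

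\begin{theorem}\label{thm-wave}
Let $H$ be given by \eqref{krein} and let $\frac53<p<2$. For every $u_+\in H^1(\R^3)$ there is a solution of \eqref{nls} which satisfies \eqref{scat}.
\end{theorem}

The converse uses the equation only outside a ball. It therefore applies to all point interactions in dimensions two and three, and to both signs of the nonlinearity.

\begin{theorem}\label{thm-no}
Let $d\in\{2,3\}$, $1<p\le1+\frac2d$, $\kappa\in\R\setminus\{0\}$ and $\rho>0$. Let $u:[1,\infty)\to L^2(\R^d)$ be bounded and continuous, and assume that
\begin{equation}\label{ext}
i\partial_tu+\Delta u=\kappa|u|^{p-1}u\qquad\text{in }\mathcal D'\big((1,\infty)\times\{|x|>\rho\}\big).
\end{equation}
Suppose that $u(t)=e^{it\Delta}u_++u_b(t)+o(1)$ in $L^2$ as $t\to\infty$, where $u_+\in L^2$ and one of the following holds:

\noindent\emph{(a)} $\{u_b(t):t\ge1\}$ is precompact in $L^2$;

\noindent\emph{(b)} $p<2$, and $\{u_b(t):t\ge1\}$ is bounded in $L^s$ for some $1\le s<2$.

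\noindent Then $u_+=0$.
\end{theorem}

This extends the failure of scattering in \cite{CFN2} to $\frac43\le p\le\frac53$ when $d=3$, which is optimal by Theorem \ref{thm-wave}. Under (a) it also covers $p=2$ when $d=2$. Together with Theorem \ref{thm-main} it yields the following classification.

\begin{corollary}\label{cor}
Let $H=-\Delta_\alpha$ with $\alpha\in\R$, and let $1<p<2$. The following are equivalent.

\noindent\emph{(1)} For every solution with $u(0)\in\Sigma$ there is $u_+\in H^1$ satisfying \eqref{scat}.

\noindent\emph{(2)} For every solution with $u(0)\in\Sigma$, the function $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to+\infty$.

\noindent\emph{(3)} $\alpha\ge0$ and $p>\frac53$.
\end{corollary}

We do not claim that the solution in Theorem \ref{thm-wave} is unique, and we do not prove asymptotic completeness for $N\ge2$.

\subsection{Notation}

We write $\langle f,g\rangle=\int f\bar g$ and $\|\cdot\|_s$ for the $L^s$ norm, and $\widehat f$ is the unitary Fourier transform. The norm of $\V$ is $\|f\|_\V^2=Q(f)+\Lambda\|f\|_2^2$, where $\Lambda$ is fixed so that $H+\Lambda\ge1$. We put
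$$\cN(u)=|u|^{p-1}u,\qquad \gamma=\tfrac d2(p-1),\qquad r=|x|.$$
The dimension is $d=3$ except in Section \ref{sec-self} and in Theorem \ref{thm-no}. Thus $0<\gamma<\frac32$, and $p>\frac53$ means $\gamma>1$. The Jacobian matrix of a vector field $Y$ is $\partial Y$. The function $\chi\in C_c^\infty(\R^3)$ satisfies $0\le\chi\le1$ and equals $1$ near all the centers. Implicit constants may depend on $H$, $p$ and the solution, but not on time.

Section \ref{sec2} collects facts about the quadratic form, the Cauchy problem and self-similar variables. The two parts of Theorem \ref{thm-main} are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} contains the proofs of Theorems \ref{thm-wave} and \ref{thm-no}, and Section \ref{sec6} that of Corollary \ref{cor}.

\section{Preliminaries}\label{sec2}

\subsection{The quadratic form}

We use the following standard facts from \cite{AGHH,Te}. Any $f\in H^2$ which vanishes near the centers belongs to $D(H)$, and $Hf=-\Delta f$. For one center, $D(-\Delta_\alpha)$ consists of those $f\in H^2\dotplus\operatorname{span}\{G_1\}$ for which
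$$f(x)=q[f]\Big(\frac1{4\pi|x|}+\alpha\Big)+o(1),\qquad x\to0,$$
and the operator acts as $-\Delta$ away from the origin. For $f=h+qG_1\in\V$,
$$Q_\alpha(f)+\|f\|_2^2=\|\nabla h\|_2^2+\|h\|_2^2+\Big(\alpha+\frac1{4\pi}\Big)|q|^2 .$$
In particular,
\begin{equation}\label{split}
Q_\alpha(f)=Q_0(f)+\alpha|q[f]|^2 .
\end{equation}

For $\alpha\ge0$ define, on $\R^3\setminus\{0\}$,
$$\varphi(x)=\frac1{|x|}+4\pi\alpha,\qquad Df=\varphi\,\nabla\Big(\frac f\varphi\Big),$$
and let
$$\cC=\{\varphi w:\ w\in C_c^\infty(\R^3)\text{ is constant near }0\}.$$
The next lemma is the ground state representation of $Q_\alpha$.

\begin{lemma}\label{lem-form}
Let $H=-\Delta_\alpha$ with $\alpha\ge0$.

\noindent\emph{(i)} $\cC$ is dense in $\V$, and $Q_\alpha(f)=\|Df\|_2^2$ for all $f\in\V$. In particular, $Q_0\big(t^{3/2}f(t\,\cdot)\big)=t^2Q_0(f)$ for $t>0$.

\noindent\emph{(ii)} If $h$ is bounded and Lipschitz and $f\in\V$, then $hf\in\V$, $q[hf]=h(0)q[f]$ and $D(hf)=hDf+f\nabla h$.

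\noindent\emph{(iii)} If $\alpha>0$ and $\ell=(4\pi\alpha)^{-1}$, then $\|(r+\ell)^{-1}f\|_2^2\le4Q_\alpha(f)$ for all $f\in\V$.
\end{lemma}

\begin{proof}
The space $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1(\R^3)$, and $\chi\varphi-4\pi G_1\in H^1$. Hence $\cC$ is dense in $\V$. A function $f=\varphi w\in\cC$ satisfies the boundary condition, so it lies in $D(H)$. As $\varphi$ is harmonic away from $0$, we have $Hf=-\varphi^{-1}\dv(\varphi^2\nabla w)$. Since $\nabla w$ vanishes near $0$, integration by parts gives $Q_\alpha(f)=\int\varphi^2|\nabla w|^2$. This proves (i) by density.

For (ii), it suffices to observe that $(h-h(0))G_1\in H^1$.

For (iii), note that $r\varphi=(r+\ell)/\ell$. In polar coordinates, the claim for $f=\varphi w\in\cC$ reduces to
$$\int_0^\infty|w|^2\,dr\le4\int_0^\infty(r+\ell)^2|\partial_rw|^2\,dr,$$
which follows from Hardy's inequality.
\end{proof}

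The following observation holds for any number of centers.

\begin{lemma}\label{lem-up}
Let $H$ be given by \eqref{krein}, let $u(t)$ be bounded in $\V$, and let $u_+\in H^1$. If
$$\lim_{t\to\infty}\|u(t)-e^{it\Delta}u_+\|_2=0\qquad\text{and}\qquad\limsup_{t\to\infty}Q(u(t))\le\|\nabla u_+\|_2^2,$$
then \eqref{scat} holds.
\end{lemma}

\begin{proof}
Put $z=e^{it\Delta}u_+$, so that $Q(z)=\|\nabla u_+\|_2^2$. Since
$$Q(u-z)=Q(u)-Q(z)-2\Re Q(u-z,z),$$
it is enough to show that $Q(u-z,z)\to0$. Take a Schwartz function $g$ with $\|u_+-g\|_{H^1}<\varepsilon$, and set $z_1=(1-\chi)e^{it\Delta}g$. The free dispersive estimate gives $\limsup\|z-z_1\|_{H^1}\le\varepsilon$. Moreover $z_1$ is bounded in $H^2$ and vanishes near the centers, so
$$Q(u-z,z_1)=-\langle u-z,\Delta z_1\rangle\to0 .$$
Thus $\limsup|Q(u-z,z)|\lesssim\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{remark}\label{rem-linear}\rm
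By \eqref{krein}, the resolvents of $H$ and $-\Delta$ differ by an operator of finite rank. The Kuroda--Birman theorem \cite[Theorem XI.9]{RS} shows that the strong limit $W=\lim_{t\to\infty}e^{itH}e^{it\Delta}$ exists, maps $L^2$ unitarily onto the absolutely continuous subspace of $H$, and intertwines $-\Delta$ and $H$. For $u_+\in H^1$ we get $Q(Wu_+)=\|\nabla u_+\|_2^2$, and Lemma \ref{lem-up} gives
$$\|e^{-itH}Wu_+-e^{it\Delta}u_+\|_\V\to0 .$$
Hence scattering to the free flow and scattering to the absolutely continuous part of $e^{-itH}$ are equivalent, both in $L^2$ and in $\V$.
\end{remark}

\subsection{The Cauchy problem}

The next lemma follows from the usual compactness method. A proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem-cauchy}
Let $H$ be given by \eqref{krein} and let $1<p<2$.

\noindent\emph{(i)} Every solution belongs to $C(\R;L^2)$ and has constant $L^2$ norm. For each $t_0\in\R$ and $f\in\V$ there is a solution with $u(t_0)=f$ and $E(u(t))\le E(f)$ for all $t\in\R$.

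\noindent\emph{(ii)} Every sequence of solutions which is bounded in $L^\infty(\R;\V)$ has a subsequence $u_n$ such that $u_n(t)\rightharpoonup u(t)$ in $\V$ for all $t$, where $u$ is a solution.

\noindent\emph{(iii)} If $H=-\Delta_\alpha$ with $\alpha\ge0$, then solutions are determined by their initial data, conserve $E$, and belong to $C(\R;\V)\cap C^1(\R;\V^*)$.
\end{lemma}

In the situation of (iii), let $h$ be real, bounded and Lipschitz. Pairing \eqref{nls} with $hu$ and using Lemma \ref{lem-form}, we obtain
\begin{equation}\label{mass}
\frac d{dt}\int h|u|^2=2\Im\int\bar u\,\nabla h\cdot Du .
\end{equation}
Take $h=\min\{r,n\}^2$ and let $n\to\infty$. This shows that for $u_0\in\Sigma$,
\begin{equation}\label{var}
\|xu(t)\|_2\le\|xu_0\|_2+2|t|\sqrt{2E(u_0)} .
\end{equation}

\subsection{Self-similar variables}\label{sec-self}

Define unitary operators on $L^2(\R^d)$ by
$$(\cL_tf)(y)=t^{\frac d2}e^{-\frac{it|y|^2}4}f(ty),\qquad(\cF f)(y)=(2i)^{-\frac d2}\widehat f\Big(\frac y2\Big).$$
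The formula for the free propagator reads $\cL_te^{it\Delta}f=\cF\big(e^{i|x|^2/4t}f\big)$. Hence
\begin{equation}\label{free}
\lim_{t\to\infty}\|\cL_te^{it\Delta}f-\cF f\|_2=0,\qquad f\in L^2 .
\end{equation}
We also have $\|y\cF f\|_2=2\|\nabla f\|_2$.

Let $1<p\le2$, let $u\in C([1,\infty);L^2)$ satisfy \eqref{ext}, and put $v(t)=\cL_tu(t)$. A change of variables gives
$$i\partial_tv+t^{-2}\Delta v=\kappa t^{-\gamma}\cN(v)\qquad\text{in }\{t|y|>\rho\}.$$
Thus for each $\psi\in C_c^\infty(\R^d\setminus\{0\})$ there is $T_\psi\ge1$, depending only on $\rho$ and $\psi$, such that for $t\ge\tau\ge T_\psi$,
\begin{equation}\label{weak}
\langle v(t)-v(\tau),\psi\rangle=-i\int_\tau^t\Big(-\sigma^{-2}\langle v(\sigma),\Delta\psi\rangle+\kappa\sigma^{-\gamma}\langle\cN(v(\sigma)),\psi\rangle\Big)d\sigma .
\end{equation}
This applies to solutions of \eqref{nls}, with $\kappa=1$. For one center at the origin we may take $T_\psi=1$.

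\section{Proof of Theorem \ref{thm-main}: Decay estimate}\label{sec3}

In this section and the next, $H=-\Delta_\alpha$ with $\alpha\ge0$, and $u$ is the solution with $u(0)=u_0\in\Sigma$. The goal of this section is the following estimate.

\begin{proposition}\label{prop-pc}
For $1<p<2$ and $t\ge1$,
\begin{equation}\label{pc}
\|(x+2itD)u(t)\|_2^2+t^2U(u(t))\lesssim t^{2-\gamma}.
\end{equation}
\end{proposition}

\subsection{A virial identity}

Let $Y=b(r)x/r$, where $b\in C^\infty([0,\infty))$ is real and $b(0)=0$. The matrix $\partial Y$ is symmetric, with eigenvalues $b'$, $b/r$, $b/r$. Put
\begin{equation}\label{m}
m_Y=\varphi^{-2}\dv(\varphi^2Y)=b'+\frac{8\pi\alpha\,b}{1+4\pi\alpha r}.
\end{equation}
This is a smooth function of $r\in[0,\infty)$.

\begin{lemma}\label{lem-vir}
If $b$ vanishes for large $r$, then
\begin{equation}\label{vir}
\begin{split}
\frac d{dt}\Im\int\bar u\,Y\cdot Du={}&2\int(\partial Y)Du\cdot\overline{Du}+\Re\int\bar u\,\nabla m_Y\cdot Du\\
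&+\frac{p-1}{p+1}\int(\dv Y)|u|^{p+1}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $u(t)$ lies only in the form domain, we use the flow $\Phi_\varepsilon$ of $Y$ in place of integration by parts at the center. Let
$$\cU_\varepsilon f=(\det\partial\Phi_\varepsilon)^{\frac12}\,f\circ\Phi_\varepsilon .$$
This group is unitary on $L^2$. It is strongly continuous on $L^2$, on $L^{p+1}$ and on $L^2(r^{-2}dx)$.

\smallskip
\noindent\textbf{Step 1: The action on $\V$.} By \eqref{m} and Liouville's formula,
$$\cU_\varepsilon(\varphi w)=j_\varepsilon\,\varphi\,(w\circ\Phi_\varepsilon),\qquad j_\varepsilon=\exp\Big(\frac12\int_0^\varepsilon m_Y\circ\Phi_\sigma\,d\sigma\Big).$$
The function $j_\varepsilon$ is bounded and Lipschitz. So $\cU_\varepsilon$ maps $\cC$ into $\V$, and
\begin{equation}\label{DU}
D\,\cU_\varepsilon f=(\partial\Phi_\varepsilon)^{T}\,\cU_\varepsilon Df+(\cU_\varepsilon f)\nabla\log j_\varepsilon .
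\end{equation}
Uniformly on $\R^3\setminus\{0\}$ we have
\begin{equation}\label{exp}
\partial\Phi_\varepsilon=I+\varepsilon\,\partial Y+O(\varepsilon^2),\qquad\nabla\log j_\varepsilon=\tfrac\varepsilon2\nabla m_Y+O(\varepsilon^2).
\end{equation}
By density, \eqref{DU} holds on $\V$, and $\cU_\varepsilon$ is a strongly continuous group on $\V$. Again by density, $\V$ is contained in the domain of the $L^2$ generator $A$ of the group, and
$$Af=Y\cdot\nabla f+\tfrac12(\dv Y)f=Y\cdot Df+\tfrac12m_Yf .$$

Since $u\in C(\R;\V)\cap C^1(\R;\V^*)$, the equation gives
\begin{equation}\label{diff}
\frac d{dt}\Im\langle\cU_\varepsilon u,u\rangle=\Re Q_\alpha\big(u,\cU_\varepsilon u-\cU_{-\varepsilon}u\big)+\Re\big\langle\cN(u),\cU_\varepsilon u-\cU_{-\varepsilon}u\big\rangle .
\end{equation}
We divide by $\varepsilon$ and let $\varepsilon\to0$. On the left,
$$\varepsilon^{-1}\Im\langle\cU_\varepsilon u,u\rangle\to\Im\langle Au,u\rangle=\Im\int\bar u\,Y\cdot Du .$$

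\smallskip
\noindent\textbf{Step 2: The linear term.} With $g=\cU_{-\varepsilon}u$, the first term on the right of \eqref{diff} equals
$$\Re\big(Q_\alpha(\cU_\varepsilon u,\cU_\varepsilon g)-Q_\alpha(u,g)\big).$$
Insert \eqref{DU} and \eqref{exp}. The terms of order zero in $\varepsilon$ cancel because $\cU_\varepsilon$ is unitary. Since $g\to u$ in $\V$, the quotient by $\varepsilon$ converges to
$$2\int(\partial Y)Du\cdot\overline{Du}+\Re\int\bar u\,\nabla m_Y\cdot Du .$$

\smallskip
\noindent\textbf{Step 3: The nonlinear term.} We have $\cU_\varepsilon u-\cU_{-\varepsilon}u=\int_{-\varepsilon}^\varepsilon\cU_\sigma Au\,d\sigma$. As $|Y|\lesssim r$, the two compactly supported parts of $Au$ satisfy
$$Y\cdot Du\in L^2(r^{-2}dx),\qquad m_Yu\in L^{p+1}.$$
On the other hand, $\cN(u)\in L^{(p+1)/p}$. Also $r\cN(u)\in L^2_{loc}$, because $H^1\subset L^{2p}$ and $r^{1-p}\in L^2_{loc}$. So the last term of \eqref{diff}, divided by $\varepsilon$, converges to
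$$2\Re\langle\cN(u),Au\rangle=\int\Big(\frac2{p+1}Y\cdot\nabla|u|^{p+1}+(\dv Y)|u|^{p+1}\Big)=\frac{p-1}{p+1}\int(\dv Y)|u|^{p+1}.$$
To justify the last integration by parts, cut off at $r\sim\delta$. The error is $O\big(\int_{r\lesssim\delta}|u|^{p+1}\big)$, which tends to zero with $\delta$.

All these quotients are bounded in terms of $\|u(t)\|_\V$. Integrating \eqref{diff} in time and using dominated convergence, we obtain \eqref{vir}.
\end{proof}

\subsection{The proof of Proposition \ref{prop-pc}}

If $\alpha=0$, let $X=x$ and $\Theta=|x|^2$. If $\alpha>0$, put $R=r+\ell$ and, as in \eqref{X},
$$X=b(r)\frac xr,\qquad b=R-\frac{\ell^3}{R^2},\qquad\Theta=R^2+\frac{2\ell^3}R .$$
In both cases,
\begin{equation}\label{props}
\nabla m_X=0,\qquad I\le\partial X\le3I,\qquad\nabla\Theta=2X,\qquad|X|^2\le\Theta,\qquad|X-x|\lesssim1 .
\end{equation}
For $\alpha=0$ this is immediate. For $\alpha>0$ it follows from
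$$m_X=R^{-2}(R^2b)'=3,\qquad b(0)=0,\qquad b'=1+\frac{2\ell^3}{R^3}\in[1,3],\qquad r\le b\le R .$$

Let $\zeta$ be a smooth function on $[0,\infty)$ which equals $1$ near $0$ and has compact support. Apply Lemma \ref{lem-vir} to $Y_n=\zeta(r/n)X$. The matrices $\partial Y_n$ are uniformly bounded and converge pointwise to $\partial X$. Also
$$m_{Y_n}=\zeta(r/n)\,m_X+n^{-1}\zeta'(r/n)\,|X|,$$
so that $\|\nabla m_{Y_n}\|_\infty\lesssim1/n$. In view of \eqref{var}, we may let $n\to\infty$ in the integrated form of \eqref{vir}. Thus $M(t)=\Im\int\bar u\,X\cdot Du$ satisfies
\begin{equation}\label{M}
M'=2\int(\partial X)Du\cdot\overline{Du}+\frac{p-1}{p+1}\int(\dv X)|u|^{p+1}\ \ge\ 2Q_\alpha(u)+2\gamma\,U(u).
\end{equation}
Here we used $\partial X\ge I$, which implies $\dv X\ge3$. Similarly, \eqref{mass} with $h=\min\{\Theta,n\}$ gives in the limit
$$\frac d{dt}\int\Theta|u|^2=4M .$$

Now define
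$$P(t)=\int\Theta|u|^2-4tM(t)+8t^2E(u_0).$$
By the conservation of energy and Lemma \ref{lem-form}(i),
\begin{equation}\label{P}
P(t)=\|(X+2itD)u\|_2^2+\int(\Theta-|X|^2)|u|^2+8t^2U(u).
\end{equation}
All three terms are nonnegative by \eqref{props}. For $t>0$, \eqref{M} yields
$$P'(t)=-4tM'(t)+8t\,Q_\alpha(u)+16t\,U(u)\le8(2-\gamma)t\,U(u)\le\frac{2-\gamma}tP(t).$$
Hence $P(t)\le P(1)t^{2-\gamma}$ for $t\ge1$. Since $X-x$ is bounded and $\gamma<2$, the estimate \eqref{pc} follows from \eqref{P}. \qed

\subsection{The proof of Theorem \ref{thm-main}(i)}

Set $f(t)=e^{-i|x|^2/4t}u(t)$. Apply Lemma \ref{lem-form}(ii) to $\zeta(r/n)e^{-i|x|^2/4t}$ and let $n\to\infty$, using \eqref{var}. We find that $f(t)\in\V$, that $q[f(t)]=q[u(t)]$, and that
\begin{equation}\label{Df}
Df=e^{-\frac{i|x|^2}{4t}}\Big(Du-\frac{ix}{2t}u\Big).
\end{equation}
Therefore \eqref{pc} can be written as
\begin{equation}\label{f}
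Q_\alpha(f(t))+\|u(t)\|_{p+1}^{p+1}\lesssim t^{-\gamma},\qquad t\ge1 .
\end{equation}
The bound on the charge follows from \eqref{split}, since $Q_0\ge0$. As $\frac\gamma{p+1}=3(\frac12-\frac1{p+1})$, the upper bound on $\|u(t)\|_s$ follows by interpolation with the conserved $L^2$ norm.

By \eqref{var}, at least half of the mass lies in a ball $\{|x|\le Ct\}$ for $t\ge1$. H\"older's inequality on this ball gives the lower bound in \eqref{decay}. \qed

\section{Proof of Theorem \ref{thm-main}: Asymptotic completeness}\label{sec4}

Assume now that $\gamma>1$, and let $v(t)=\cL_tu(t)$, so that $v(t,y)=t^{3/2}f(t,ty)$. From \eqref{f}, \eqref{split} and the scaling of $Q_0$ we get
\begin{equation}\label{v}
\|v(t)\|_2=\|u_0\|_2,\qquad\|v(t)\|_{p+1}\lesssim1,\qquad Q_0(v(t))\lesssim t^{2-\gamma}.
\end{equation}

\subsection{Convergence in $L^2$}

Let $\mathcal T=H^1(\R^3)$ if $\alpha>0$, and let $\mathcal T=\V$ if $\alpha=0$.

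\smallskip
\noindent\textbf{Step 1: The equation for $v$.} We claim that for $\psi\in\mathcal T$ and $t\ge\tau\ge1$,
\begin{equation}\label{weak2}
\langle v(t)-v(\tau),\psi\rangle=-i\int_\tau^t\Big(\sigma^{-2}Q_0(v(\sigma),\psi)+\sigma^{-\gamma}\langle\cN(v(\sigma)),\psi\rangle\Big)d\sigma .
\end{equation}
For $\psi\in C_c^\infty(\R^3\setminus\{0\})$ this is \eqref{weak}. By \eqref{v} and density it extends to $\psi\in H^1$.

When $\alpha=0$, it remains to consider the single function $\psi=\chi/|y|\in D(H)$. In that case
$$\Psi(t,x):=(\cL_t^{-1}\psi)(x)=t^{-\frac12}e^{\frac{i|x|^2}{4t}}\frac{\chi(x/t)}{|x|}$$
belongs to $D(H)$, because $(e^{i|x|^2/4t}-1)/|x|$ is locally in $H^2$ and vanishes at the origin. Also $\Psi\in C^1([1,\infty);\V)$. A computation away from the origin gives
$$(i\partial_t-H)\Psi=-t^{-2}\cL_t^{-1}H\psi .$$
Differentiating $\langle v,\psi\rangle=\langle u,\Psi\rangle$ now yields \eqref{weak2}.

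\smallskip
\noindent\textbf{Step 2: The test functions.} For each $\tau\ge1$ there is $\psi_\tau\in\mathcal T$ with
\begin{equation}\label{psi}
\|v(\tau)-\psi_\tau\|_2^2\lesssim\tau^{-\gamma},\qquad\|\psi_\tau\|_{p+1}\lesssim1,\qquad Q_0(\psi_\tau)\lesssim\tau^{2-\gamma}.
\end{equation}
If $\alpha=0$, take $\psi_\tau=v(\tau)$. If $\alpha>0$, take
$$\psi_\tau(y)=(1-\chi(\tau y))\,v(\tau,y),$$
which has zero charge and satisfies $|\psi_\tau|\le|v(\tau)|$. Lemma \ref{lem-form}(iii) and \eqref{f} give
$$\|\chi f(\tau)\|_2^2+\|f(\tau)\nabla\chi\|_2^2\lesssim Q_\alpha(f(\tau))\lesssim\tau^{-\gamma}.$$
By Lemma \ref{lem-form}(ii) it follows that
$$Q_0\big((1-\chi)f(\tau)\big)=Q_\alpha\big((1-\chi)f(\tau)\big)\lesssim\tau^{-\gamma}.$$
Rescaling these bounds proves \eqref{psi}.

\smallskip
\noindent\textbf{Step 3: The Cauchy property.} Insert $\psi_\tau$ in \eqref{weak2}. Use the Cauchy--Schwarz inequality for the nonnegative form $Q_0$, H\"older's inequality, and the bounds \eqref{v} and \eqref{psi}. Since $\gamma>1$,
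$$|\langle v(t)-v(\tau),\psi_\tau\rangle|\lesssim\int_\tau^\infty\big(\sigma^{-1-\frac\gamma2}\tau^{1-\frac\gamma2}+\sigma^{-\gamma}\big)d\sigma\lesssim\tau^{1-\gamma}.$$
As $\|v(t)\|_2=\|v(\tau)\|_2$, we deduce
$$\|v(t)-v(\tau)\|_2^2=2\Re\langle v(\tau)-v(t),v(\tau)\rangle\lesssim\tau^{1-\gamma}+\tau^{-\frac\gamma2}\|v(t)-v(\tau)\|_2 .$$
Hence $\|v(t)-v(\tau)\|_2\lesssim\tau^{(1-\gamma)/2}$ for all $t\ge\tau$. So $v(t)$ converges in $L^2$ to some $v_+$, and
$$\|v(t)-v_+\|_2\lesssim t^{\frac{1-\gamma}2}=t^{-\frac{3p-5}4}.$$
Define $u_+=\cF^{-1}v_+$. Then $\|u_+\|_2=\|u_0\|_2$, and the last estimate is \eqref{rate}. By \eqref{free},
\begin{equation}\label{L2}
\lim_{t\to\infty}\|u(t)-e^{it\Delta}u_+\|_2=0 .
\end{equation}

\subsection{Convergence in the energy space}

Let $h_n(y)=\min\{|y|,n\}$, so that $|\nabla h_n|\le1$. By \eqref{mass} and \eqref{Df},
$$\frac d{dt}\|h_nv(t)\|_2^2=\frac d{dt}\int h_n\Big(\frac xt\Big)^2|u|^2\,dx=\frac4t\,\Im\int(h_n\nabla h_n)\Big(\frac xt\Big)\cdot\bar f\,Df\,dx .$$
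By \eqref{f}, the right side is $O\big(t^{-1-\gamma/2}\|h_nv(t)\|_2\big)$, uniformly in $n$. Consequently
$$\big|\,\|h_nv(t)\|_2-\|h_nv(\tau)\|_2\big|\lesssim\tau^{-\frac\gamma2},\qquad t\ge\tau\ge1 .$$
Let first $t\to\infty$ and then $n\to\infty$. We conclude that $yv_+\in L^2$, that is, $u_+\in H^1$, and that
$$\lim_{\tau\to\infty}\|yv(\tau)\|_2=\|yv_+\|_2=2\|\nabla u_+\|_2 .$$
On the other hand, \eqref{Df} and \eqref{f} show that
$$\big|\,\|Du(\tau)\|_2-\tfrac12\|yv(\tau)\|_2\big|\le\|Df(\tau)\|_2\to0 .$$
Therefore $Q_\alpha(u(\tau))\to\|\nabla u_+\|_2^2$. Together with \eqref{L2} and Lemma \ref{lem-up}, this proves \eqref{scat}. Since $U(u(\tau))\to0$, it also gives $\|\nabla u_+\|_2^2=2E(u_0)$. This finishes the proof of Theorem \ref{thm-main}. \qed

\section{Proof of Theorems \ref{thm-wave} and \ref{thm-no}}\label{sec5}

Both proofs rest on \eqref{weak}. The test functions $\cL_t^{-1}\psi$ eventually vanish near all the centers, so no dispersive estimate for $H$ is needed.

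\subsection{The proof of Theorem \ref{thm-wave}}

We use a weak compactness argument of the kind introduced in \cite{Na}. By Lemma \ref{lem-cauchy}(i), there are solutions $u_n$ with $u_n(n)=e^{in\Delta}u_+$ such that for all $t$,
$$\|u_n(t)\|_2=\|u_+\|_2,\qquad Q(u_n(t))\le2E(e^{in\Delta}u_+)=\|\nabla u_+\|_2^2+o(1).$$
Here we used $\|e^{in\Delta}u_+\|_{p+1}\to0$. By Lemma \ref{lem-cauchy}(ii), a subsequence converges weakly at each time to a solution $u$, and
\begin{equation}\label{lsc}
\|u(t)\|_2\le\|u_+\|_2,\qquad Q(u(t))+\Lambda\|u(t)\|_2^2\le\|\nabla u_+\|_2^2+\Lambda\|u_+\|_2^2 .
\end{equation}

Put $v_n(t)=\cL_tu_n(t)$ and $v(t)=\cL_tu(t)$, and fix $\psi\in C_c^\infty(\R^3\setminus\{0\})$. H\"older's inequality gives
$$|\langle\cN(v_n),\psi\rangle|\le\|u_+\|_2^p\,\|\psi\|_{2/(2-p)} .$$
Since $1<\gamma<2$, it follows from \eqref{weak} that
$$|\langle v_n(n)-v_n(t),\psi\rangle|\le C_\psi t^{1-\gamma},\qquad T_\psi\le t\le n,$$
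with $C_\psi$ independent of $n$. By \eqref{free}, $v_n(n)\to\cF u_+$. Passing to the limit, we get
$$|\langle\cF u_+-v(t),\psi\rangle|\le C_\psi t^{1-\gamma}.$$
So $v(t)\rightharpoonup\cF u_+$ in $L^2$. The first inequality in \eqref{lsc} makes this convergence strong. Hence $u(t)-e^{it\Delta}u_+\to0$ in $L^2$, and $\|u(t)\|_2=\|u_+\|_2$ by the conservation of mass. The second inequality in \eqref{lsc} now reads $Q(u(t))\le\|\nabla u_+\|_2^2$, and Lemma \ref{lem-up} gives \eqref{scat}. \qed

\subsection{The proof of Theorem \ref{thm-no}}

As in \cite{St,Ba,MN}, we show that a bounded pairing would have to diverge. Let $v(t)=\cL_tu(t)$ and $v_+=\cF u_+$. We first check that
\begin{equation}\label{loc}
v(t)\to v_+\qquad\text{in }L^p_{loc}(\R^d\setminus\{0\}).
\end{equation}
By \eqref{free} and $p\le2$, it suffices to show that $\cL_tu_b(t)\to0$ in this space. In case (a), for each $\varepsilon>0$,
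$$\|\cL_tu_b(t)\|_{L^2(|y|>\varepsilon)}=\|u_b(t)\|_{L^2(|x|>\varepsilon t)}\to0 .$$
In case (b), we have $\|\cL_tu_b(t)\|_s=t^{\frac d2-\frac ds}\|u_b(t)\|_s\to0$. Moreover $\cL_tu_b(t)$ is bounded in $L^2$ for large $t$, because $u(t)$ is. As $p<2$, H\"older's inequality gives the claim.

Suppose that $v_+\ne0$. Choose $\psi\in C_c^\infty(\R^d\setminus\{0\})$ with $\kappa\langle\cN(v_+),\psi\rangle=1$. By \eqref{loc}, $\kappa\langle\cN(v(\sigma)),\psi\rangle\to1$. For $\tau$ large and $t\ge\tau$, \eqref{weak} then implies
$$-\Im\langle v(t)-v(\tau),\psi\rangle\ge\frac12\int_\tau^t\sigma^{-\gamma}\,d\sigma-C .$$
The right side is unbounded since $\gamma\le1$, whereas the left side is bounded. Hence $v_+=0$, and so $u_+=0$. \qed

\section{Proof of Corollary \ref{cor}}\label{sec6}

Theorem \ref{thm-main} shows that (3) implies (1), and (1) clearly implies (2). Assume (2).

Suppose that $p\le\frac53$. Theorem \ref{thm-no} with $u_b=0$ shows that the limit of $e^{-it\Delta}u(t)$ is always zero. For $u(0)\ne0$ this contradicts the conservation of mass.

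Suppose that $\alpha<0$. Then $H$ has the simple eigenvalue $-(4\pi\alpha)^2$, with normalized eigenfunction $e_\alpha=c\,e^{4\pi\alpha|x|}/|x|\in\Sigma$, and the rest of its spectrum is $[0,\infty)$, see \cite{AGHH}. For small $\varepsilon>0$ we have $E(\varepsilon e_\alpha)<0$. Let $u$ be a solution with $u(0)=\varepsilon e_\alpha$ given by Lemma \ref{lem-cauchy}(i). Then for all $t$,
$$-(4\pi\alpha)^2|\langle u(t),e_\alpha\rangle|^2\le Q_\alpha(u(t))\le2E(\varepsilon e_\alpha)<0 .$$
But free waves converge weakly to zero, so (2) forces $\langle u(t),e_\alpha\rangle\to0$. This is a contradiction, and (3) follows. \qed

\appendix
\section{Proof of Lemma \ref{lem-cauchy}}\label{app}

Since $\V\subset L^{p+1}$, the map $\cN:\V\to L^{(p+1)/p}\subset\V^*$ is continuous and bounded on bounded sets. It is also weakly sequentially continuous, because $\V$ embeds compactly in $L^2_{loc}$.

A solution satisfies $\partial_tu\in L^\infty(\R;\V^*)$. Hence $u\in C(\R;L^2)$ and
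$$\frac d{dt}\|u\|_2^2=2\Im\big(Q(u)+\langle\cN(u),u\rangle\big)=0 .$$

\emph{Proof of (ii).} Let $(e_j)$ be a linearly independent sequence whose span is dense in $\V$. For each $j$, the functions $\langle u_n(t),e_j\rangle$ are uniformly bounded and uniformly Lipschitz. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence with $u_n(t)\rightharpoonup u(t)$ in $\V$ for every $t$, where $u$ is bounded and weakly continuous. By dominated convergence we may pass to the limit in
\begin{equation}\label{gal}
\langle u_n(t)-u_n(t_0),e_j\rangle=-i\int_{t_0}^t\big(Q(u_n,e_j)+\langle\cN(u_n),e_j\rangle\big)\,d\sigma .
\end{equation}
Thus $u$ is a solution.

\emph{Proof of the existence in (i).} We may assume that $f\ne0$ and take $e_1=f$. Solve \eqref{gal} for $j\le n$, with $u_n(t)\in\operatorname{span}\{e_1,\dots,e_n\}$ and $u_n(t_0)=f$. This finite dimensional Hamiltonian system conserves mass and energy. So $u_n$ is global and uniformly bounded in $\V$, and the argument for (ii) produces a solution $u$ with $u(t_0)=f$. The functional $E+\frac\Lambda2\|\cdot\|_2^2$ is weakly lower semicontinuous on $\V$, and $\|u(t)\|_2=\|f\|_2$. Hence $E(u(t))\le E(f)$.

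\emph{Proof of (iii).} For $\alpha\ge0$ we have $P_{ac}(H)=I$. Let $u$ and $\tilde u$ be solutions which agree at $t_0$. Duhamel's formula and \eqref{disp} with $s=p+1$ give
$$\|u(t)-\tilde u(t)\|_{p+1}\lesssim\Big|\int_{t_0}^t|t-\sigma|^{-\frac\gamma{p+1}}\|u(\sigma)-\tilde u(\sigma)\|_{p+1}\,d\sigma\Big| .$$
Since $\frac\gamma{p+1}<1$, the two solutions agree on an interval of fixed length around $t_0$, and therefore on $\R$.

By uniqueness, the energy inequality in (i) holds for every pair of times $t_0,t$. So $E$ is conserved. The terms $Q(u(t))$ and $U(u(t))$ are both lower semicontinuous in $t$, and $\frac12Q+U$ is constant, so both are continuous. Together with weak continuity, this gives $u\in C(\R;\V)$. The equation then yields $u\in C^1(\R;\V^*)$. \qed

\end{document}
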